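\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The $f$-vector set of $d$-polytopes is semi-algebraic only for $d\le3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Sj\"oberg and Ziegler proved that for $d\ge6$ the $f$-vectors of $d$-polytopes
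are not the points of a lattice in a semi-algebraic set, and they asked whether
such a description exists for $d=4$ or $d=5$. We show that it exists in neither
case. Hence it exists if and only if $d\le3$, and the same is true for flag
vectors.

For $d=4$ we use rigidity theory to classify the polytopes of minimal fatness:
They are glued from truncation polytopes along tetrahedra, which forces an even
number of edges. For every $d\ge5$ we prove that the $f$-vector set is not even
a finite union of semi-algebraic sets of lattice points.
\end{abstract}

\maketitle

\section{Introduction}

Write $\F^d\subset\Z^d$ for the set of $f$-vectors $(f_0,\dots,f_{d-1})$ of
convex $d$-polytopes. By a result of Steinitz \cite{Steinitz}, the set $\F^3$
consists of the integer solutions of
\[
f_0-f_1+f_2=2,\qquad f_2\le 2f_0-4,\qquad f_0\le 2f_2-4 .
\]
Sj\"oberg \& Ziegler \cite{SZ} introduced the following notion to make precise
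what a comparable answer in higher dimensions would be.

\begin{definition}[Semi-algebraic sets of lattice points \cite{SZ}]\label{def:sa}
A set $A\subseteq\Z^d$ is a \emph{semi-algebraic set of lattice points} if
$A=S\cap\Lambda$, where $S\subseteq\R^d$ is semi-algebraic and
$\Lambda\subseteq\Z^d$ is an affine lattice, that is, a coset of a subgroup.
\end{definition}

The polynomials that describe $S$ may have arbitrary real coefficients. The
lattice $\Lambda$ necessarily contains the set $\aff_\Z A$ of integral affine
combinations of points of~$A$.

Many of the known characterizations of face numbers are of this form
\cite[Sect.~2]{SZ}. The main results of \cite{SZ} are that $\F^d$ is not of this
form for $d\ge6$, and that neither is the set of pairs $(f_1,f_2)$ of
$4$-polytopes. The second result does not decide the question for $\F^4$, since
the property is not preserved by projections. The cases $d=4$ and $d=5$ are Open
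Problems 1 and~2 of \cite{SZ}. We settle both.

\begin{theorem}\label{thm:main}
The set $\F^d$ is a semi-algebraic set of lattice points if and only if $d\le3$.
\end{theorem}

This follows from two more precise results. The first concerns Bayer's
inequality \cite{Bayer}
\begin{equation}\label{eq:eps}
\eps(P):=2f_1+2f_2-5f_0-5f_3+10\ \ge\ 0
\end{equation}
for $4$-polytopes. In the language of Ziegler \cite{ZieglerICM}, it says that
the \emph{fatness} $\frac{f_1+f_2-20}{f_0+f_3-10}$ is at least~$\frac52$. We
determine all cases of equality.

A \emph{truncation polytope} is a polytope whose combinatorial type arises from
a simplex by cutting off vertices, zero or more times. Equivalently, it is dual
to a stacked polytope. We say that a $4$-polytope $P$ is \emph{glued from $P_+$
and $P_-$ along a tetrahedron} if a hyperplane cuts $P$ into $4$-polytopes $P_+$
and $P_-$ such that $T=P_+\cap P_-$ is a tetrahedron, and the proper faces of
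$P$ are exactly the proper faces of $P_+$ and $P_-$ other than~$T$.

\begin{theorem}\label{thm:slim}
A $4$-polytope $P$ satisfies $\eps(P)=0$ if and only if it can be built from one
or more truncation polytopes by repeated gluing along tetrahedra. The
$f$-vectors of these polytopes are exactly
\begin{equation}\label{eq:slim}
(5,10,10,5)+i\,(1,4,6,3)+j\,(3,6,4,1),\qquad i,j\in\Z_{\ge0}.
\end{equation}
In particular, $\eps(P)=0$ implies that $f_1$ and $f_2$ are even.
\end{theorem}

From dimension $5$ on, it does not even help to allow several lattices at once.

\begin{theorem}\label{thm:union}
For $d\ge5$, the set $\F^d$ is not a finite union of semi-algebraic sets of
lattice points.
\end{theorem}

Section~\ref{sec:tech} provides a ``line lemma'' and the facts from rigidity
theory that we need. Dimension~$4$ is treated in Section~\ref{sec:4},
dimension~$5$ in Section~\ref{sec:5}, and the higher dimensions in
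Section~\ref{sec:6}. There we also extend Theorems \ref{thm:main}
and~\ref{thm:union} to flag vectors and to o-minimal structures.
\medskip

The inequality \eqref{eq:eps} rests on the nonnegativity of the toric number
$g_2$, which Kalai \cite{Kalai} deduced from a rigidity theorem of Whiteley
\cite{Whiteley}. It is known that equality holds exactly if $g_2=0$ and all
facets are simple, and that stacked polytopes and truncation polytopes are
examples; see \cite[Sects.~4 and~5]{ZieglerICM}. The simplicial case of
Theorem~\ref{thm:slim} is the equality case of the Lower Bound Theorem in
dimension~$4$, due to Walkup \cite{Walkup}, and our proof builds on Kalai's
rigidity approach to that theorem. Paffenholz \& Werner \cite{PW} point out the
problem of describing all polytopes with $g_2=0$; Theorem~\ref{thm:slim} solves
it for $4$-polytopes with simple facets.

The parity condition in Theorem~\ref{thm:slim} cannot be absorbed into the
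lattice, because $\aff_\Z\F^4$ contains every integer solution of Euler's
equation (Ziegler \cite{ZieglerAdd}). Small instances of the condition can be
seen in the enumeration by Brinkmann \& Ziegler \cite{BZ}, which shows for
example that $(9,23,27,13)\notin\F^4$. Other measures for the complexity of
$\F^d$ are discussed by Nevo \cite{Nevo}.

Our obstruction in dimension $4$ is a congruence. So is the one for the pairs
$(f_1,f_2)$ in \cite{SZ}, since the rounding in the description of that set can
be removed once the parities of $f_1$ and $f_2$ are fixed. We have not been able
to extend the stronger Theorem~\ref{thm:union} to $d=4$.

\begin{problem}
Is $\F^4$ a finite union of semi-algebraic sets of lattice points?
\end{problem}

For standard facts about polytopes see Gr\"unbaum \cite{Gruenbaum} and Ziegler
\cite{ZieglerBook}.

\section{Proof techniques}\label{sec:tech}

A sequence of distinct points $a_1,\dots,a_N\in\Z^d$ is \emph{alternating} for
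$A\subseteq\Z^d$ if the points lie on a line in this order, and exactly one of
any two consecutive points belongs to~$A$. The next lemma is a uniform version
of the curve lemma of \cite{SZ}. It lets us use a different line for each
length~$N$.

\begin{lemma}[Line lemma]\label{lem:line}
Let $A\subseteq\Z^d$.
\begin{enumerate}
\item[(i)] If $A$ is a semi-algebraic set of lattice points, then the
alternating sequences contained in $\aff_\Z A$ have bounded length.
\item[(ii)] If $A$ is a finite union of semi-algebraic sets of lattice points,
then there is an integer $M\ge1$ such that the alternating sequences whose terms
are all congruent modulo $M\Z^d$ have bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be described by polynomials whose degrees sum to $D$. On a given line,
those polynomials that do not vanish identically have at most $D$ zeros
altogether. So the line splits into at most $2D+1$ points and open intervals,
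each of which is contained in $S$ or disjoint from~$S$. This proves~(i).

For (ii), let $A=\bigcup_i(S_i\cap\Lambda_i)$. We may assume that $S_i$ lies in
the real affine hull of~$\Lambda_i$. The group $L_i=\Lambda_i-\Lambda_i$ has
finite index in $\Z^d\cap\lin_\R L_i$. Let $M$ be the product of these indices.
If $a\in\Lambda_i$ and $a'\in S_i$ are congruent modulo $M\Z^d$, then
$(a'-a)/M\in\Z^d\cap\lin_\R L_i$, and hence $a'\in\Lambda_i$. Thus on each coset
$C$ of $M\Z^d$ the set $A$ agrees with the union of those $S_i$ for which
$\Lambda_i$ meets~$C$. Now apply the first paragraph to these finitely many
unions.
\end{proof}

We turn to infinitesimal rigidity. Let $V\subset\R^d$ be a finite set that
affinely spans $\R^d$. A \emph{motion} is a map $m\colon V\to\R^d$. It is
\emph{trivial} if $m(x)=\Omega x+b$ with a skew-symmetric matrix $\Omega$. Each
pair $xy$ of points of $V$ defines a linear functional
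\[
r_{xy}(m)=\langle x-y,\ m(x)-m(y)\rangle ,
\]
which vanishes on the trivial motions. For a set $E$ of pairs, let $R(E)$ be the
span of the corresponding functionals, and call $E$ \emph{independent} if they
are linearly independent. A \emph{flex} of $E$ is a motion on which $R(E)$
vanishes. So $r_{xy}\in R(E)$ if and only if $r_{xy}$ vanishes on every flex
of~$E$.

We call $E$ \emph{rigid on} $W\subseteq V$ if every flex of $E$ agrees on $W$
with a trivial motion. In that case $r_{xy}\in R(E)$ for all $x,y\in W$. If $E$
is rigid on $V$, then $\dim R(E)=d|V|-\binom{d+1}2$.

A \emph{triangulated skeleton} of a polytope is a set of pairs of vertices that
consists of the edges and of the diagonals of one triangulation of each
$2$-face.

\begin{theorem}[Alexandrov for $d=3$; Whiteley \cite{Whiteley}, see also
\cite{Kalai}]\label{thm:whiteley}
For $d\ge3$, every triangulated skeleton of a $d$-polytope in $\R^d$ is rigid on
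the set of all vertices.
\end{theorem}

Let $G$ be a triangulated skeleton of a $4$-polytope, let $F$ be a facet, and
let $G_F$ be the set of pairs of $G$ that lie in $F$. For vertices $x,y$ of $F$,
the value $r_{xy}(m)$ depends only on the component of $m$ parallel to $F$.
Hence the case $d=3$ of Theorem~\ref{thm:whiteley} gives
\begin{equation}\label{eq:facet}
r_{xy}\in R(G_F)\qquad\text{for all vertices $x,y$ of $F$.}
\end{equation}

\section{The 4-polytopes of minimal fatness}\label{sec:4}

This section contains the proof of Theorem~\ref{thm:slim}. The main step is
Lemma~\ref{lem:tetra}, which finds a tetrahedron along which a non-simple
polytope with $\eps=0$ can be cut. We begin by recalling the proof of
\eqref{eq:eps}, in order to read off what equality means.

\begin{lemma}[Bayer \cite{Bayer}, Kalai \cite{Kalai}]\label{lem:eps}
Every $4$-polytope $P$ satisfies $\eps(P)\ge0$. If $\eps(P)=0$, then all facets
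of $P$ are simple and every triangulated skeleton of $P$ is independent.
\end{lemma}

\begin{proof}
Let $f_{02}$ be the number of incidences between vertices and $2$-faces. A
triangulated skeleton $G$ has $f_1+f_{02}-3f_2$ elements, and
$\dim R(G)=4f_0-10$ by Theorem~\ref{thm:whiteley}. So
\[
g_2:=f_1+f_{02}-3f_2-4f_0+10\ \ge\ 0,
\]
with equality if and only if $G$ is independent. Summing over the facets $F$, we
have $\sum_F f_2(F)=2f_2$ and $\sum_F f_1(F)=f_{02}$. With Euler's equation for
the facets this yields
\[
\delta:=\sum_F\big(2f_1(F)-3f_0(F)\big)
       =\sum_F\big(3f_2(F)-f_1(F)-6\big)=6f_2-f_{02}-6f_3 .
\]
Here $\delta\ge0$, with equality if and only if all facets are simple. Finally,
$g_2+\delta=f_1+3f_2-4f_0-6f_3+10$, which equals $\eps(P)$ by Euler's equation
for~$P$.
\end{proof}

For a vertex $u$ of $P$, let $V_u$ consist of $u$ and its neighbors. Let $G_u$
consist of the edges $ux$ of $P$, together with all pairs $xy$ for which $ux$
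and $uy$ are two edges of a common $2$-face. Such a pair $xy$ is an edge or a
diagonal of that $2$-face.

\begin{lemma}\label{lem:star}
If all facets of the $4$-polytope $P$ are simple, then $G_u$ is rigid on $V_u$
for every vertex~$u$.
\end{lemma}

\begin{proof}
Place $u$ at the origin and cut it off by a hyperplane. This meets each edge
$ux$ in a point $\lambda_xx$ with $\lambda_x>0$. The piece that contains $u$ is
a pyramid over the vertex figure, which is simplicial because the facets of $P$
are simple. So all $2$-faces of the pyramid are triangles, and its graph is
rigid by Theorem~\ref{thm:whiteley}. This graph is a copy of~$G_u$.

Let $m$ be a flex of $G_u$. After subtracting a translation we have $m(u)=0$.
The flex conditions then read $\langle x,m(x)\rangle=0$ for the edges $ux$, and
$\langle x,m(y)\rangle+\langle y,m(x)\rangle=0$ for the other pairs $xy\in G_u$.
Therefore $0\mapsto0$, $\lambda_xx\mapsto\lambda_xm(x)$ is a flex of the graph
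of the pyramid. It is given by a skew-symmetric matrix $\Omega$, and so
$m(x)=\Omega x$ on~$V_u$.
\end{proof}

The next argument is familiar from the simplicial case \cite{Kalai}.

\begin{lemma}\label{lem:triangle}
If $\eps(P)=0$, then any three pairwise adjacent vertices $u,x,y$ of $P$ are the
vertices of a triangular $2$-face.
\end{lemma}

\begin{proof}
The set $G_u$ prescribes at most one diagonal in each $2$-face, so it is
contained in a triangulated skeleton $G$. The edge $xy$ belongs to $G$, and
$r_{xy}\in R(G_u)$ by Lemmas \ref{lem:eps} and~\ref{lem:star}. Since $G$ is
independent, $xy\in G_u$. So $u,x,y$ lie in a $2$-face, which has the edges
$ux$, $uy$ and $xy$ and is thus a triangle.
\end{proof}

The idea for the main step is as follows. The facets around an edge $uv$ form a
hinged ring, which is flexible if there are more than three of them. This
flexibility is removed by $G_u$, and also by $G_v$. In an independent skeleton
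this is only possible if $G_u$ and $G_v$ overlap outside the ring.

\begin{lemma}[Tetrahedron lemma]\label{lem:tetra}
Let $\eps(P)=0$, and let $uv$ be an edge of $P$ that lies in $k\ge4$ facets.
Then there is a tetrahedron $T=\conv\{u,v,x,y\}$ which is not a facet of $P$,
but whose four triangles are faces of~$P$.
\end{lemma}

\begin{proof}
The faces that contain $uv$ form the face lattice of a $k$-gon. Label the
$2$-faces among them $K_1,\dots,K_k$ and the facets $F_1,\dots,F_k$, with
indices modulo $k$, such that $K_i=F_{i-1}\cap F_i$. Two of these facets that
are not consecutive meet exactly in $uv$. Let $u_i\ne v$ be the other neighbor
of $u$ in the polygon $K_i$, and let $v_i\ne u$ be the other neighbor of $v$
in~$K_i$.

Choose a triangulated skeleton $G$ as follows. In each non-triangular $2$-face
that contains exactly one of $u$ and $v$, use the diagonal between the two
neighbors of that vertex. All other choices are arbitrary. Define
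\begin{align*}
B&=\{xy\in G: \text{some $F_i$ contains both $x$ and $y$}\},\\
E_u&=\{xy\in G_u: \text{no $F_i$ contains both $x$ and $y$}\},
\end{align*}
and define $E_v$ in the same way from $G_v$. The only $2$-faces that contain
both $u$ and $v$ are the $K_i$, so the choice of $G$ ensures that
$E_u,E_v\subseteq G\setminus B$. By \eqref{eq:facet},
\begin{equation}\label{eq:B}
r_{xy}\in R(B)\qquad\text{whenever $x$ and $y$ are vertices of a common $F_i$.}
\end{equation}
In particular, $R(G_u)\subseteq R(B\cup E_u)$ and
$R(G_v)\subseteq R(B\cup E_v)$. We study the functional $r=r_{u_1u_3}$.
\smallskip

\noindent\textbf{Step 1:} $r\in R(B\cup E_u)$.
This follows from Lemma~\ref{lem:star}, since $u_1,u_3\in V_u$.
\smallskip

\noindent\textbf{Step 2:} $r\in R(B\cup E_v)$.
Let $m$ be a flex of $B\cup E_v$. It is a flex of $G_v$, so by
Lemma~\ref{lem:star} we may subtract a trivial motion and assume that $m=0$ on
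$V_v$. Fix $i$ and consider the five points $u,v,v_{i-1},v_i,v_{i+1}$ of $V_v$.
Their affine hull contains $K_{i-1}$, $K_i$ and $K_{i+1}$, hence $F_{i-1}$ and
$F_i$, so it is $\R^4$. Each of these five points $z$ lies in $F_{i-1}$ or in
$F_i$, while $u_i$ lies in both. So \eqref{eq:B} gives
$\langle u_i-z,m(u_i)\rangle=0$ for all five, and therefore $m(u_i)=0$. In
particular $r(m)=0$.
\smallskip

\noindent\textbf{Step 3:} $r\notin R(B)$.
Place $u$ at the origin, and let $\pi$ be the orthogonal projection onto
$v^\perp\cong\R^3$. The vectors $h_i=\pi(u_i)$ span the extreme rays of a cone
over a convex $k$-gon, so any three of them are linearly independent. As
$k\ge4$, there is a relation $\sum_{i=1}^k\theta_ih_i=0$ with $\theta_2=1$.
Using the cross product in $v^\perp$, define the trivial motions
\[
m_i(z)=(\theta_1h_1+\dots+\theta_ih_i)\times\pi(z),\qquad 0\le i\le k .
\]
Then $m_0=m_k=0$, and every $m_i$ vanishes on $uv$. Moreover $m_{i-1}$ and $m_i$
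agree on $K_i$, since $\pi(K_i)\subset\R h_i$. So there is a well-defined motion
$m$ that equals $m_i$ on the vertices of $F_i$ for each $i$, and is zero at all
other vertices. It is a flex of $B$. Since $u_1\in F_1$, $u_3\in F_2$ and
$r(m_1)=0$, we get
\[
r(m)=\langle u_3-u_1,\ m_2(u_3)-m_1(u_3)\rangle
    =\langle h_3-h_1,\ h_2\times h_3\rangle=-\det(h_1,h_2,h_3)\ne0 .
\]

\noindent\textbf{Step 4:} The tetrahedron.
By Lemma~\ref{lem:eps} the set $G$ is independent, so
\[
R(B\cup E_u)\cap R(B\cup E_v)=R\big(B\cup(E_u\cap E_v)\big).
\]
Steps 1--3 thus show that there is a pair $xy\in E_u\cap E_v$. Any pair of $G_v$
that involves $u$ lies in some $K_i$, and so does not belong to $E_v$. Hence
$u\notin\{x,y\}$, and likewise $v\notin\{x,y\}$. Thus $x$ and $y$ are common
neighbors of $u$ and $v$, and there are $2$-faces $L\ni u,x,y$ and
$L'\ni v,x,y$. These are distinct, since otherwise $x$ and $y$ would lie in some
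$K_i$. So $L\cap L'$ is an edge with endpoints $x$ and~$y$.

The vertices $u,v,x,y$ are therefore pairwise adjacent. By
Lemma~\ref{lem:triangle} any three of them span a triangular face, and in
particular the four are affinely independent. The tetrahedron they span is not a
facet, because no $F_i$ contains both $x$ and~$y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slim}]
Let $\sigma=(5,10,10,5)$. If $P$ is glued from $P_+$ and $P_-$ along a
tetrahedron, then $f(P)=f(P_+)+f(P_-)-(4,6,4,2)$. Consequently
\begin{equation}\label{eq:glue}
\begin{aligned}
f(P)-\sigma&=\big(f(P_+)-\sigma\big)+\big(f(P_-)-\sigma\big)+(1,4,6,3),\\
\eps(P)&=\eps(P_+)+\eps(P_-).
\end{aligned}
\end{equation}
Cutting off a simple vertex adds $(3,6,4,1)$ to the $f$-vector and does not
change $\eps$. So every polytope built from truncation polytopes by gluing along
tetrahedra has $\eps=0$. To realize the vector \eqref{eq:slim}, start with a
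simplex and cut off a vertex $j$ times. The result has a tetrahedral facet. Now
stack onto a tetrahedral facet $i$ times.

Conversely, let $\eps(P)=0$. We show by induction on $f_0$ that $P$ has the
asserted structure and that $f(P)$ has the form \eqref{eq:slim}.

Suppose that every edge lies in exactly three facets. Then the vertex figures
are simple, and by Lemma~\ref{lem:eps} they are also simplicial. So they are
tetrahedra, and $P$ is simple. Thus $f_1=2f_0$ and $f_2=f_0+f_3$, and
$\eps(P)=0$ becomes $f_0=3f_3-10$. This gives \eqref{eq:slim} with $i=0$ and
$j=f_3-5$. A simplicial $4$-polytope with $n$ vertices and $3n-10$ facets is
stacked \cite{Walkup,Kalai}, so $P$ is a truncation polytope.

Otherwise Lemma~\ref{lem:tetra} provides a tetrahedron $T$. Let $H$ be its
affine hull. The four triangles of $T$ are faces of $P$, hence facets of the
$3$-polytope $P\cap H$, and so $P\cap H=T$. As $T$ is not a facet of $P$, the
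hyperplane $H$ cuts $P$ into two $4$-polytopes $P_+$ and $P_-$, and
$H\cap\partial P=\partial T$. No proper face of $P$ has points strictly on both
sides of $H$: The relative interior of such a face would meet a triangle of $T$,
and so the face would be contained in that triangle. Hence $P$ is glued from
$P_+$ and $P_-$ along $T$, and both pieces have fewer vertices than $P$. By
\eqref{eq:glue} and Lemma~\ref{lem:eps} we have $\eps(P_+)=\eps(P_-)=0$. The
induction hypothesis and \eqref{eq:glue} complete the proof.
\end{proof}

\begin{theorem}\label{thm:4}
For $k\in\Z_{\ge0}$, the point
\[
a_k=(5+2k,\ 10+5k,\ 10+5k,\ 5+2k)
\]
lies in $\aff_\Z\F^4$, and it lies in $\F^4$ if and only if $k$ is even. Hence
$\F^4$ is not a semi-algebraic set of lattice points.
\end{theorem}

\begin{proof}
The point $a_k$ satisfies \eqref{eq:eps} with equality. For even $k$ it is the
vector \eqref{eq:slim} with $i=j=k/2$. For odd $k$ its entry $f_1$ is odd, so
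$a_k\notin\F^4$ by Theorem~\ref{thm:slim}.

For the lattice we give an explicit identity. For later use it also records the
number $f_{03}$ of vertex-facet incidences:
\begin{equation}\label{eq:lattice}
\begin{aligned}
(2,5,5,2;12)={}&3\,(6,13,13,6;26)+(6,14,16,8;32)\\
               &-2\,(6,14,15,7;29)-2\,(5,10,10,5;20).
\end{aligned}
\end{equation}
The vectors $(f_0,f_1,f_2,f_3;f_{03})$ on the right belong to the two-fold
pyramid over a square, the bipyramid over a tetrahedron, the pyramid over a
triangular bipyramid, and the simplex. The coefficients sum to zero, so
$a_k=\sigma+k(2,5,5,2)$ lies in $\aff_\Z\F^4$. Now apply
Lemma~\ref{lem:line}(i).
\end{proof}

\section{Facet sizes of neighborly 5-polytopes}\label{sec:5}

Here we prove the case $d=5$ of Theorem~\ref{thm:union}. A $5$-polytope is
\emph{neighborly} if $f_1=\binom{f_0}2$. Such a polytope need not be simplicial.
We will see that its $f$-vector records the sum and the sum of squares of the
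numbers $x_F:=f_0(F)-5\ge0$, where $F$ runs over the facets. The first lemma is
a standard double count for polytopes with simplicial facets; compare
\cite[Chap.~9]{Gruenbaum} and Maksimenko \cite{Maksimenko}.

\begin{lemma}\label{lem:f5}
Let $P$ be a neighborly $5$-polytope with $n$ vertices, and let $s=\sum_Fx_F$
and $q=\sum_F\binom{x_F+1}2$. Then $f(P)=\varphi(n,s,q)$, where
\begin{align*}
\varphi(n,s,q):={}&\Big(n,\ \tbinom n2,\ 4\tbinom n2-10n+20,\
5\tbinom n2-15n+30,\ 2\tbinom n2-6n+12\Big)\\
&-s\,(0,0,0,1,1)-q\,(0,0,1,2,1).
\end{align*}
In particular, $f(P)$ determines $s$ and $q$.
\end{lemma}

\begin{proof}
The graph of a $3$-face is complete and planar, so every $3$-face is a
tetrahedron. Thus every facet $F$ is a simplicial $4$-polytope with a complete
graph, and
\[
f_3(F)=f_1(F)-f_0(F)=\tbinom{x_F+1}2+3x_F+5 .
\]
Summing this over the facets, summing Euler's equation over the vertex figures,
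and writing down Euler's equation for $P$, we obtain
\[
2f_3=q+3s+5f_4,\qquad 2f_1-3f_2+4f_3=s+5f_4,\qquad f_0-f_1+f_2-f_3+f_4=2 .
\]
For $f_0=n$ and $f_1=\binom n2$ this system has a unique solution
$(f_2,f_3,f_4)$, which is the stated one.
\end{proof}

Our examples are Cayley polytopes of two cyclic $4$-polytopes. Neighborly Cayley
polytopes are familiar from work on Minkowski sums; see Karavelas \& Tzanaki
\cite{KT}.

\begin{lemma}\label{lem:cayley}
For all integers $a,b\ge0$ there is a neighborly $5$-polytope with $a+b+10$
vertices in which one facet has $a+5$ vertices, another has $b+5$ vertices, and
all remaining facets are simplices.
\end{lemma}

\begin{proof}
For $t=1,\dots,a+b+10$ let $p_t=(t,t^2,t^3,t^4,\chi(t))$, where $\chi(t)=0$ for
$t\le a+5$ and $\chi(t)=1$ otherwise. Let $P$ be the convex hull of these
points. The polynomial $(t-i)^2(t-j)^2$ defines an affine function that vanishes
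at $p_i$ and $p_j$ and is positive at all other points $p_t$. So every $p_i$ is
a vertex, and any two are adjacent. Each of the two groups $\chi=0$ and $\chi=1$
affinely spans a hyperplane. Hence $P$ is $5$-dimensional, and the two groups
span facets.

Any other facet has vertices in both groups, so it suffices to show that six
points taken from both groups never lie on a hyperplane. Suppose that
$g(t)+c\,\chi(t)$ vanishes at six such values of $t$, where $g$ is a polynomial
of degree at most $4$. Then $g$ is constant on the chosen values within each
group. The groups lie in disjoint intervals, so Rolle's theorem yields $6-2=4$
distinct zeros of $g'$. Thus $g$ is constant. The first group gives $g=0$, and
then the second gives $c=0$.
\end{proof}

The sums of squares of the parts of the partitions of an integer leave large
gaps near their maximum. This phenomenon is known, see Reznick \cite{Reznick};
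we need only the following simple form.

\begin{lemma}\label{lem:gap}
Let $x_1,\dots,x_r$ be nonnegative integers with sum $s$, and let
\[
w=\tbinom{s+1}2-\sum_l\tbinom{x_l+1}2=\sum_{l<l'}x_lx_{l'} .
\]
Then for every integer $j$ with $1\le j\le s/2$ we have $w\le(j-1)s$ or
$w\ge j(s-j)$.
\end{lemma}

\begin{proof}
Let $s-i$ be the largest of the $x_l$, so that the others sum to $i$. If
$i\le j-1$, then $w\le i(s-i)+i^2/2\le is\le(j-1)s$. If $j\le i\le s/2$, then
$w\ge i(s-i)\ge j(s-j)$. If $i>s/2$, then $2w=\sum_lx_l(s-x_l)\ge s^2/2$, and so
$w\ge s^2/4\ge j(s-j)$.
\end{proof}

\begin{theorem}\label{thm:5}
For all $M,N\ge1$ there is an alternating sequence for $\F^5$ of length $2N$
whose terms are congruent modulo $M\Z^5$.
\end{theorem}

\begin{proof}
Fix an integer $s>(NM)^2+M$; in particular $NM\le s/2$. Consider the line
\[
z(w)=\varphi\big(s+10,\ s,\ \tbinom{s+1}2-w\big)=z(0)+w\,(0,0,1,2,1).
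\]
For $j\in\{M,2M,\dots,NM\}$ put $w_j=j(s-j)$. Lemmas \ref{lem:f5}
and~\ref{lem:cayley}, with $a=j$ and $b=s-j$, show that $z(w_j)\in\F^5$. By the
choice of $s$,
\begin{equation}\label{eq:order}
(j-1)s<w_j-M<w_j<js .
\end{equation}
A $5$-polytope with $f$-vector $z(w_j-M)$ would be neighborly. By
Lemma~\ref{lem:f5} its numbers $x_F$ would have sum $s$ and would give the value
$w=w_j-M$ in Lemma~\ref{lem:gap}. This contradicts \eqref{eq:order}, so
$z(w_j-M)\notin\F^5$. Again by \eqref{eq:order}, the numbers
\[
w_M-M,\quad w_M,\quad w_{2M}-M,\quad w_{2M},\quad\dots,\quad w_{NM}-M,\quad w_{NM}
\]
are strictly increasing, and all of them are multiples of $M$. Their images
under $z$ form the required sequence.
\end{proof}

\section{Higher dimensions and flag vectors}\label{sec:6}

For $d\ge6$ we follow \cite{SZ} in looking at the pairs $(g_2,g_3)$ of
simplicial polytopes, but we use lines in place of their strips.

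By the $g$-Theorem of Billera \& Lee \cite{BL} and Stanley \cite{Stanley}, see
\cite[Sect.~8.6]{ZieglerBook}, there is an injective affine map
$\psi\colon\R^{\lfloor d/2\rfloor}\to\R^d$ with integer coefficients and with
image in the hyperplane $2f_{d-2}=df_{d-1}$ that has the following property. For
an integer vector $g=(g_1,\dots,g_{\lfloor d/2\rfloor})$, the point $\psi(g)$ is
the $f$-vector of a simplicial $d$-polytope if and only if $g\ge0$ and
$g_{i+1}\le g_i^{\langle i\rangle}$ for $1\le i<\lfloor d/2\rfloor$. Here
$x^{\langle i\rangle}\ge0$ denotes Macaulay's bound. We need only that
$x^{\langle1\rangle}=\binom{x+1}2$ and that
\begin{equation}\label{eq:macaulay}
x^{\langle2\rangle}=\tbinom{a+2}3+\tbinom{l+1}2
\qquad\text{for } x=\tbinom{a+1}2+l,\quad 0\le l\le a .
\end{equation}
A $d$-polytope with $2f_{d-2}=df_{d-1}$ is simplicial, so the same conditions
decide whether $\psi(g)\in\F^d$.

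\begin{theorem}\label{thm:6}
For all $d\ge6$ and $M,N\ge1$ there is an alternating sequence for $\F^d$ of
length $N$ whose terms are congruent modulo $M\Z^d$.
\end{theorem}

\begin{proof}
Let $k$ be a large multiple of $4M$. For $1\le i\le N$ put
\[
x_i=\tbinom{k+1}2+\tfrac i2\,k,\qquad
y_i=\tbinom{k+2}3+\tfrac{4i-1}{16}\,k^2,\qquad
z_i=\psi(x_N,x_i,y_i,0,\dots,0).
\]
The $z_i$ are distinct integer points, they lie on a line in this order, and
they are congruent modulo $M\Z^d$. Moreover $z_i\in\F^d$ if and only if
$y_i\le x_i^{\langle2\rangle}$.

Write $i=2j+\eta$ with $\eta\in\{1,2\}$. Then $x_i=\binom{k+j+1}2+l$ with
$l=\frac\eta2k-\binom{j+1}2$, and $0\le l\le k+j$ for large $k$. By
\eqref{eq:macaulay},
\[
x_i^{\langle2\rangle}-y_i
=\Big(\frac j2+\frac{\eta^2}8-\frac{4i-1}{16}\Big)k^2+O(k)
=(-1)^i\,\frac{k^2}{16}+O(k),
\]
where the implied constants depend only on $N$. So for large $k$ we have
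$z_i\in\F^d$ exactly if $i$ is even.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and~\ref{thm:union}]
Theorem~\ref{thm:union} follows from Theorems \ref{thm:5} and~\ref{thm:6} by
Lemma~\ref{lem:line}(ii). It contains the case $d\ge5$ of
Theorem~\ref{thm:main}, and the case $d=4$ is Theorem~\ref{thm:4}. The case
$d=3$ is Steinitz's result, and $d\le2$ is trivial.
\end{proof}

The \emph{flag vector} of a $d$-polytope lists, for every
$I\subseteq\{0,\dots,d-1\}$, the number $f_I$ of chains of faces whose set of
dimensions is~$I$.

\begin{corollary}
Theorems \ref{thm:main} and~\ref{thm:union} also hold for the set of flag
vectors of $d$-polytopes. For $f$-vectors as well as for flag vectors, they
remain true if the set $S$ in Definition~\ref{def:sa} is only required to be
definable in an o-minimal expansion of the real field.
\end{corollary}

\begin{proof}
By Bayer \& Billera \cite{BB}, the flag vector is an affine function with
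integer coefficients of the $f$-vector for $d\le3$, and of
$(f_0,f_1,f_2,f_3;f_{03})$ for $d=4$. This settles $d\le3$. A $4$-polytope with
$f$-vector $a_k$ has simple facets, so $f_{03}=4f_2-4f_3=20+12k$. Thus the
collinear points $(a_k;20+12k)$ are realized exactly for even $k$, and by
\eqref{eq:lattice} they all lie in the lattice spanned by the flag vectors.

For $d\ge5$, all polytopes used in Theorems \ref{thm:5} and~\ref{thm:6} have
simplicial facets. For such polytopes each $f_I$ with $I\ne\emptyset$ is a fixed
integer multiple of some $f_i$ or of some $f_{i,d-1}$. Euler's equation, summed
over the quotients by the $i$-faces, then expresses $f_{i,d-1}$ as a fixed
integer combination of the face numbers. So the flag vector is $\Phi(f)$ for an
affine map $\Phi$ with integer coefficients that retains $f$ among its
coordinates. This map takes our alternating sequences to alternating sequences
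for the set of flag vectors, and it preserves congruence modulo~$M$.

Finally, Lemma~\ref{lem:line} needs only that each of the sets $S$, $S_i$ meets
every line in a bounded number of points and intervals. Sets definable in an
o-minimal expansion of the real field have this property by uniform finiteness
\cite[Chap.~3]{vdD}.
\end{proof}

\end{document}
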